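\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand{\der}[2]{#1^{(#2)}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\f}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The leading term in Hall's bound]{The leading term in Hall's bound for the order of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, and let $G$ be a finite $p$-group whose $d$-th derived subgroup $\der Gd$ is non-trivial. We prove that $\log_p|G|>\frac{49}{48}\cdot 2^d$. The earlier bounds of Hall, Mann and Schneider all have the form $2^d+O(d)$. We also construct, for $d\geq 3$, a $2$-group $G$ with $\der Gd\neq 1$ and $\log_2|G|=\frac{13}{8}\cdot 2^d$.
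\end{abstract}

\keywords{finite $p$-groups, derived series, lower central series, associated Lie ring}
\subjclass[2020]{20D15, 20F14, 20F40}

\maketitle

\section{Introduction}

We index the derived series of a group $G$ so that $\der G0=G$, $\der G1=G'$ and $\der G2=G''$. Our principal result says that the order of a $p$-group of odd order and large derived length is substantially greater than Hall's classical estimate requires.

\begin{theorem}\label{main}
Let $p$ be an odd prime, let $d\geq 1$, and let $G$ be a finite $p$-group with $\der Gd\neq 1$. Then
$$
\log_p|G|>\frac{49}{48}\cdot 2^d.
$$
\end{theorem}

Burnside~\cite{burn} asked how small a $p$-group of given derived length can be. In 1934, P.~Hall~\cite{hall} proved that $\der Gd\neq 1$ forces $\log_p|G|\geq 2^d+d$. Mann~\cite{mann} raised this to $2^d+2d-2$, and Schneider~\cite{sch} obtained $2^d+3d-6$ for $p\geq 5$. To our knowledge these have remained the best general bounds; see~\cite{burde,glasby} for further history. All three have leading term $2^d$, and Theorem~\ref{main} shows that this is not the correct leading term for any odd prime. It is stronger than Schneider's bound for every $d\geq 11$, and it includes $p=3$. In the other direction, Evans-Riley, Newman and Schneider~\cite{ens} constructed, for $p\geq 5$ and $d\geq 2$, groups with $\der Gd\neq 1$ and $\log_p|G|=2^{d+1}-2$.

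We deduce Theorem~\ref{main} from a statement that involves only the second derived subgroup. If $G''$ has nilpotency class $k$, then $G$ has class at least $4k$, and so $\log_p|G|>4k$. For odd $p$ the factor $4$ can be increased.

\begin{theorem}\label{class}
Let $p$ be an odd prime, and let $G$ be a finite $p$-group such that $G''$ has nilpotency class $k\geq 1$. Then $\log_p|G|>49k/12$.
\end{theorem}

It is natural to ask whether $\der Gd\neq 1$ always implies $\log_p|G|\geq(2-o(1))2^d$, as the examples in~\cite{ens} might suggest. For $p=2$ the answer is negative.

\begin{theorem}\label{two}
For each $d\geq 3$ there is a finite $2$-group $G$ with $\der Gd\neq 1$ and $\log_2|G|=13\cdot 2^{d-3}$.
\end{theorem}

The case $d=3$ is not new: by the work of Evans-Riley~\cite{er} and Newman (see~\cite[Section~1]{sch}), the smallest $2$-groups with $\der G3\neq 1$ have order $2^{13}$.

We do not determine the correct leading coefficient for any prime. For $p\geq 5$ it is now confined to the interval $[49/48,2]$, and we do not expect the lower end to be sharp. For $p=2$ it is confined to $[1,13/8]$. We obtain no new lower bound for $2$-groups, and Example~\ref{ex} shows that Theorem~\ref{class} is false for them.

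The proof of Theorem~\ref{class} runs as follows. If $\log_p|G|$ is close to $4k$, then almost all lower central factors of $G$ have order $p$. Moreover, commutation with $G''$ almost always moves a term of the lower central series of $G''$ exactly four steps down that of $G$. We show that this behaviour at a degree $t$ is incompatible with the factors near $t$, $2t$ and $3t$ all having order $p$. Every admissible value of $t$ therefore produces an irregularity, and we count these.

Computing in a graded Lie ring in order to bound the order follows Bokut~\cite{bokut} and Schneider~\cite{sch}. Schneider works at certain degrees of the form $2^i$ and $3\cdot 2^i$, whereas we use a positive proportion of all degrees. The linear functionals in our computations encode the two-step centralisers of Blackburn~\cite{black}, which are also the basic invariants of graded Lie algebras of maximal class~\cite{cmn}.

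Section~\ref{tools} fixes notation, and Section~\ref{lie} introduces the Lie algebra in which we work. Section~\ref{vanish} describes what happens when several neighbouring products in this algebra vanish. The central computation is in Section~\ref{local}. Theorems~\ref{class} and~\ref{main} are proved in Section~\ref{count}, and Theorem~\ref{two} in Section~\ref{last}.

\section{A small toolbox}\label{tools}

Commutators and Lie products are left-normed, and $\gamma_i(G)$ is the $i$-th term of the lower central series, with $\gamma_1(G)=G$. We use the standard inclusions
$$
[\gamma_i(G),\gamma_j(G)]\leq\gamma_{i+j}(G)\quad\mbox{and}\quad \der Gd\leq\gamma_{2^d}(G).
$$
We also use the fact that the associated Lie ring $\bigoplus_i\gamma_i(G)/\gamma_{i+1}(G)$ is generated by its first component; see~\cite{lgm}. The Jacobi identity will be applied in the form
\begin{equation}\label{jac}
[u,v,x]=[u,x,v]+[u,[v,x]].
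\end{equation}

For non-zero vectors $\alpha,\beta$ of a vector space we write $\alpha\sim\beta$ if $\gen\alpha=\gen\beta$. A sequence $\alpha_0,\ldots,\alpha_r$ of non-zero vectors in an $\F_p$-space is called a {\em progression} if there are scalars $\nu_i$, possibly zero, and vectors $\delta$ and $\beta\neq 0$ such that
$$
\nu_i\alpha_i=\delta+i\beta\quad\mbox{for}\quad 0\leq i\leq r.
$$

\begin{lemma}\label{prog}
If $p$ is odd, then every progression is of one of the following types.
\begin{enumerate}
\item[(I)] The terms span a space of dimension at most $2$, and adjacent terms are linearly independent.
\item[(II)] There is a $1$-dimensional subspace such that the terms outside it, which we call {\em exceptional}, have indices differing pairwise by at least $3$.
\end{enumerate}
In particular, the terms of a three-term progression are linearly dependent.
\end{lemma}
\begin{proof}
If $\delta$ and $\beta$ are independent, then $\delta+i\beta$ and $\delta+(i+1)\beta$ form a basis of $\gen{\delta,\beta}$ for every $i$, and we have type~(I). Otherwise $\delta+i\beta$ is a non-zero multiple of $\beta$ for all $i$ outside one residue class modulo $p$, and we have type~(II).
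\end{proof}

\section{A Lie algebra associated with $G$}\label{lie}

In Sections~\ref{lie}--\ref{count}, $p$ is odd and $G$ is a finite $p$-group of class $c\geq 2$. We abbreviate $\gamma_i(G)$ to $\gamma_i$, and we let $K=K_1\oplus\cdots\oplus K_c$ be the associated Lie ring, where $K_i=\gamma_i/\gamma_{i+1}$. A degree $i\in\{1,\ldots,c\}$ is {\em narrow} if $|K_i|=p$, and {\em wide} otherwise.

Put $J_c=pK_c$, and for $i=c-1,\ldots,1$ put
$$
J_i=\{u\in K_i : [u,K_1]\subseteq J_{i+1}\}.
$$
Since $K_1$ generates $K$, the sum $J=\bigoplus J_i$ is an ideal. Let $L=K/J$, with homogeneous components $L_i=K_i/J_i$.

\begin{lemma}\label{L}
The ring $L$ is a graded Lie algebra over $\F_p$ with the following properties.
\begin{enumerate}
\item[(i)] $L_i\neq 0$ for $1\leq i\leq c$, and $L_{i+1}=[L_i,L_1]$ for $1\leq i<c$.
\item[(ii)] If $i<c$ and $0\neq u\in L_i$, then $[u,L_1]\neq 0$.
\item[(iii)] If $i$ is narrow, then $J_i=0$ and $\dim L_i=1$.
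\end{enumerate}
\end{lemma}
\begin{proof}
We have $K_{i+1}=[K_i,K_1]$. Downward induction on $i$ therefore gives $pK_i\subseteq J_i\neq K_i$. This proves that $L$ is an $\F_p$-algebra satisfying (i) and (iii). Part~(ii) is the definition of $J_i$.
\end{proof}

For each narrow $i$ fix a non-zero element $e_i\in L_i$. If $i$ and $i+1$ are both narrow, define a functional $\alpha_i\in L_1^*$ by
$$
[e_i,x]=\alpha_i(x)e_{i+1}\quad\mbox{for}\quad x\in L_1.
$$
By Lemma~\ref{L}, $\alpha_i\neq 0$.

We always have $[\gamma_t,G'']\leq\gamma_{t+4}$. Call $t$ {\em active} if $[\gamma_t,G'']\not\leq\gamma_{t+5}$.

\begin{lemma}\label{active}
Suppose that $t$ is active and that $t+1,\ldots,t+4$ are narrow. Then there is $u\in L_t$ such that the functional $\alpha$ defined by $[u,x]=\alpha(x)e_{t+1}$ satisfies
$$
\dim\gen{\alpha,\alpha_{t+1}}=\dim\gen{\alpha_{t+2},\alpha_{t+3}}=2,\qquad
\dim\gen{\alpha,\alpha_{t+1},\alpha_{t+2},\alpha_{t+3}}\geq 3.
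$$
If $t$ is narrow, then this holds with $\alpha=\alpha_t$.
\end{lemma}
\begin{proof}
The image of $G''$ in $K_4$ is $[K_2,K_2]$, so $[K_t,[K_2,K_2]]\neq 0$. As $J_{t+4}=0$, there is $u\in L_t$ with $[u,[L_2,L_2]]\neq 0$. If $t$ is narrow, we may take $u=e_t$. Define $\omega,\omega'\in L_2^*$ by $[u,y]=\omega(y)e_{t+2}$ and $[e_{t+2},y]=\omega'(y)e_{t+4}$. For $y,y'\in L_2$, identity~\eqref{jac} gives
$$
[u,[y,y']]=\bigl(\omega(y)\omega'(y')-\omega(y')\omega'(y)\bigr)e_{t+4},
$$
so $\omega$ and $\omega'$ are independent. By~\eqref{jac} again, their composites with the surjection $\Lambda^2L_1\to L_2$ are $\alpha\wedge\alpha_{t+1}$ and $\alpha_{t+2}\wedge\alpha_{t+3}$. These two forms are thus independent, which means that $\gen{\alpha,\alpha_{t+1}}$ and $\gen{\alpha_{t+2},\alpha_{t+3}}$ are distinct $2$-dimensional spaces.
\end{proof}

\section{Vanishing products in $L$}\label{vanish}

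A {\em run} is a maximal set of consecutive wide degrees. The {\em shadow} of the run $\{\sigma,\ldots,\sigma+l-1\}$ is the set $\{\sigma,\ldots,\sigma+2l-1\}$, and an integer is {\em shaded} if it lies in the shadow of some run. Note that whenever $\sigma,\ldots,\sigma+l-1$ are wide, whether or not they form a whole run, the integers $\sigma,\ldots,\sigma+2l-1$ are shaded.

The next lemma extracts information from a triangle of vanishing products. The proof enlarges the triangle as far as possible and examines the products along its edge. That edge may be far from the degrees we started with, but we need only one narrow degree on it.

\begin{lemma}\label{edge}
Let $a,b,r\geq 1$, and suppose that $m=a+b+r-1\leq c$. Assume that
\begin{enumerate}
\item[(i)] $[L_i,L_j]=0$ whenever $i\geq a$, $j\geq b$ and $i+j\leq m$;
\item[(ii)] the degrees $a,\ldots,a+r+1$ and $b,\ldots,b+r+1$ are narrow;
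\item[(iii)] $a+b$ is not shaded.
\end{enumerate}
Then at least one of the sequences $\alpha_a,\ldots,\alpha_{a+r}$ and $\alpha_b,\ldots,\alpha_{b+r}$ is a progression.
\end{lemma}
\begin{proof}
Choose positive integers $a_0\leq a$ and $b_0\leq b$, with $a_0+b_0$ minimal, such that
\begin{equation}\label{null}
[L_i,L_j]=0\quad\mbox{whenever}\quad i\geq a_0,\ j\geq b_0,\ i+j\leq m.
\end{equation}
By symmetry we may assume that $a-a_0\geq b-b_0$. We shall show that $\alpha_a,\ldots,\alpha_{a+r}$ is a progression.

Since $[L_{a_0},L_1]\neq 0$, we have $b_0\geq 2$. Put $s=b_0-1$ and $I=\{a_0,\ldots,m-s\}$. As $s\leq b-1$, the set $I$ contains $a_0,\ldots,a+r$. If $i,i+1\in I$, then $[L_i,L_{s+1}]=0$ by~\eqref{null}, and so~\eqref{jac} gives
\begin{equation}\label{comm}
[u,y,x]=[u,x,y]\quad\mbox{for}\quad u\in L_i,\ y\in L_s,\ x\in L_1.
\end{equation}
Thus $[L_i,L_s,L_1]=[L_{i+1},L_s]$. By Lemma~\ref{L}(ii), it follows that $[L_i,L_s]=0$ if and only if $[L_{i+1},L_s]=0$. The minimality of $a_0+b_0$ shows that $[L_i,L_s]\neq 0$ for some $i\in I$. Hence this holds for all $i\in I$.

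Put $\sigma=a_0+s$ and $l=a-a_0+1$. Then
$$
0\leq a+b-\sigma=(a-a_0)+(b-b_0)+1\leq 2l-1.
$$
By~(iii), the degrees $\sigma,\ldots,\sigma+l-1$ are not all wide. So there is $q$ with $a_0\leq q\leq a$ such that $q+s$ is narrow. Since $[L_q,L_s]\neq 0$, we can choose $z\in L_s$ with $[L_q,z]=L_{q+s}$. Induction on $i$, using~\eqref{comm} and Lemma~\ref{L}(i), gives $[L_i,z]=L_{i+s}$ for $q\leq i\leq a+r$.

Consequently, for $a\leq i\leq a+r$, the element $f_i=[e_i,z]$ is a basis of $L_{i+s}$. By~\eqref{comm},
$$
[f_i,x]=\alpha_i(x)f_{i+1}\quad\mbox{for}\quad a\leq i<a+r,\ x\in L_1.
$$
Define $\eta_i\in L_s^*$ by $[e_i,y]=\eta_i(y)f_i$. Applying~\eqref{comm} with $u=e_i$ gives $\eta_i(y)\alpha_i(x)=\alpha_i(x)\eta_{i+1}(y)$. Hence $\eta_a,\ldots,\eta_{a+r}$ are all equal to one functional $\eta$, and $\eta(z)=1$.

If $s=1$, then $\alpha_i(y)e_{i+1}=\eta(y)f_i$ for $y\in L_1$. Thus $\alpha_i\sim\eta$ for $a\leq i\leq a+r$, and these functionals form a progression with $\delta=0$ and $\beta=\eta$.

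Suppose that $s\geq 2$. As $L_s=[L_{s-1},L_1]$, there is $v\in L_{s-1}$ such that the functional $\beta(x)=\eta([v,x])$ on $L_1$ is non-zero. For $a\leq i\leq a+r$, write $[e_{i+1},v]=-\nu_if_i$. If $a<i\leq a+r$, then
$$
\beta(x)f_i=[e_i,[v,x]]=[e_i,v,x]-[e_i,x,v]
=\bigl(\nu_i\alpha_i(x)-\nu_{i-1}\alpha_{i-1}(x)\bigr)f_i.
$$
So the vectors $\nu_i\alpha_i$ have constant non-zero difference $\beta$, as required.
\end{proof}

\begin{corollary}\label{dep}
Suppose that $a,\ldots,a+3$, $b,\ldots,b+3$, $a+b$ and $a+b+1$ are narrow, and that $a+b$ is not shaded. If each of the triples $\alpha_a,\alpha_{a+1},\alpha_{a+2}$ and $\alpha_b,\alpha_{b+1},\alpha_{b+2}$ is linearly independent, then $\alpha_a,\alpha_b,\alpha_{a+b}$ are linearly dependent.
\end{corollary}
\begin{proof}
Write $[e_a,e_b]=\kappa e_{a+b}$, $[e_{a+1},e_b]=\kappa'e_{a+b+1}$ and $[e_a,e_{b+1}]=\kappa''e_{a+b+1}$. By~\eqref{jac}, $\kappa\alpha_{a+b}=\kappa'\alpha_a+\kappa''\alpha_b$. If all three scalars were zero, then Lemma~\ref{edge} with $r=2$ would make one of the two triples a progression, contrary to Lemma~\ref{prog}.
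\end{proof}

\section{Towards the proof of Theorem~\ref{class}}\label{local}

This section is devoted to the following result.

\begin{proposition}\label{key}
No positive integer $t$ has all of the following properties:
\begin{enumerate}
\item[(A)] $t$ and $t+4$ are active;
\item[(B)] $t+1,\ldots,t+8$ are narrow;
\item[(C)] $2t+3,\ldots,2t+10$ are narrow, and $2t+4$ and $2t+6$ are not shaded;
\item[(D)] $3t+6$ and $3t+7$ are narrow, and $3t+6$ is not shaded.
\end{enumerate}
\end{proposition}

Assume, to the contrary, that $t$ has these properties. Let $u_0\in L_t$ be the element given by Lemma~\ref{active}, and put $u_i=e_{t+i}$ for $1\leq i\leq 8$. For $0\leq i\leq 7$, define $\f_i\in L_1^*$ by $[u_i,x]=\f_i(x)u_{i+1}$. Thus $\f_i=\alpha_{t+i}$ if $i\geq 1$. Lemma~\ref{active}, applied to $t$ and $t+4$, shows that all the $\f_i$ are non-zero, that
\begin{equation}\label{pairs}
\f_2\not\sim\f_3\quad\mbox{and}\quad\f_4\not\sim\f_5,
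\end{equation}
and that
\begin{equation}\label{blocks}
\dim\gen{\f_0,\f_1,\f_2,\f_3}\geq 3\quad\mbox{and}\quad\dim\gen{\f_4,\f_5,\f_6,\f_7}\geq 3.
\end{equation}

Put $\psi_j=\alpha_{2t+j}$ for $3\leq j\leq 9$. For $0\leq i,j\leq 8$ with $3\leq i+j\leq 10$, write $[u_i,u_j]=\lambda_{i,j}e_{2t+i+j}$. Then $\lambda_{i,i}=0$. Identity~\eqref{jac}, applied to $u_i$ and $u_j$, gives the relation
$$
R(i,j):\qquad \lambda_{i,j}\psi_{i+j}=\lambda_{i+1,j}\f_i+\lambda_{i,j+1}\f_j
$$
for $0\leq i,j\leq 7$ with $3\leq i+j\leq 9$. In particular,
\begin{align}
\lambda_{i,i+1}\psi_{2i+1}&=\lambda_{i,i+2}\f_{i+1}&&(1\leq i\leq 4),\label{r1}\\
\lambda_{i-1,i+1}\psi_{2i}&=\lambda_{i,i+1}\f_{i-1}+\lambda_{i-1,i+2}\f_{i+1}&&(2\leq i\leq 4),\label{r2}\\
\lambda_{i-1,i+2}\psi_{2i+1}&=\lambda_{i,i+2}\f_{i-1}+\lambda_{i-1,i+3}\f_{i+2}&&(1\leq i\leq 4).\label{r3}
\end{align}
Let $N$ be the set of those $i\in\{1,2,3,4\}$ for which $\lambda_{i,i+1}\neq 0$. By~\eqref{r1}, an index $i\in\{1,2,3,4\}$ lies in $N$ if and only if $\lambda_{i,i+2}\neq 0$.

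\begin{lemma}\label{facts}
The following hold.
\begin{enumerate}
\item[(a)] If $i\in N$, then $\psi_{2i+1}\sim\f_{i+1}$ and $\f_{i-1}\in\gen{\f_{i+1},\f_{i+2}}$.
\item[(b)] If $i\geq 2$, $i\in N$ and $i-1\notin N$, then $\f_{i-1}\sim\f_{i+1}\sim\f_{i+2}$ and $\lambda_{i-1,i+3}\neq 0$.
\item[(c)] If $i\in\{2,3\}$ and $i,i+1\notin N$, then $\f_i,\ldots,\f_{i+4}$ is a progression.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim follows from~\eqref{r1}, and the second then follows from~\eqref{r3}.

(b) Here $\lambda_{i-1,i+1}=0$, so~\eqref{r2} gives $\lambda_{i,i+1}\f_{i-1}=-\lambda_{i-1,i+2}\f_{i+1}$. Hence $\f_{i-1}\sim\f_{i+1}$. Together with~\eqref{r1}, the same equation gives
$$
\lambda_{i-1,i+2}\psi_{2i+1}=\frac{\lambda_{i,i+2}}{\lambda_{i,i+1}}\,\lambda_{i-1,i+2}\f_{i+1}=-\lambda_{i,i+2}\f_{i-1}.
$$
Substituting in~\eqref{r3}, we obtain
$$
-2\lambda_{i,i+2}\f_{i-1}=\lambda_{i-1,i+3}\f_{i+2}.
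$$
Since $p$ is odd, the left-hand side is non-zero, and (b) follows.

(c) We have $\lambda_{i,i+1}=\lambda_{i,i+2}=\lambda_{i+1,i+2}=0$, and $R(i,i+2)$ then gives $\lambda_{i,i+3}=0$. Thus hypothesis~(i) of Lemma~\ref{edge} holds with $a=b=t+i$ and $r=4$. The other hypotheses follow from (B) and~(C).
\end{proof}

\begin{lemma}\label{123}
The set $N$ contains $1$, $2$ and $3$.
\end{lemma}
\begin{proof}
Suppose first that $3\notin N$. We claim that
\begin{equation}\label{356}
\f_3\sim\f_5\sim\f_6.
\end{equation}
If $4\in N$, this is Lemma~\ref{facts}(b). If $4\notin N$, then $\f_3,\ldots,\f_7$ is a progression by Lemma~\ref{facts}(c). By~\eqref{blocks} it has type~(II), and at least two of $\f_4,\ldots,\f_7$ are exceptional. The exceptional terms must then be $\f_4$ and $\f_7$, and~\eqref{356} follows again.

Next we show that $2\in N$. Otherwise $\f_2,\ldots,\f_6$ is a progression. As $\f_5\sim\f_6$, it has type~(II) and neither $\f_5$ nor $\f_6$ is exceptional. By~\eqref{pairs}, $\f_4$ is exceptional. Then $\f_2$ and $\f_3$ are not, so $\f_2\sim\f_3$, contrary to~\eqref{pairs}. We also have $1\in N$, since otherwise Lemma~\ref{facts}(b) and~\eqref{356} would give $\f_4\sim\f_3\sim\f_5$.

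Now $\lambda_{3,4}=\lambda_{3,5}=0$ and $\lambda_{2,4}\neq 0$. The relations $R(2,4)$, $R(2,5)$ and $R(1,6)$ read
$$
\lambda_{2,4}\psi_6=\lambda_{2,5}\f_4,\qquad
\lambda_{2,5}\psi_7=\lambda_{2,6}\f_5,\qquad
\lambda_{1,6}\psi_7=\lambda_{2,6}\f_1+\lambda_{1,7}\f_6.
$$
The first gives $\lambda_{2,5}\neq 0$. The second gives $\lambda_{2,6}\neq 0$ and $\psi_7\sim\f_5$. The third, with~\eqref{356}, gives $\f_1\sim\f_3$. Since $1\in N$, we have $\f_0\in\gen{\f_2,\f_3}$. Thus $\f_0,\ldots,\f_3$ all lie in $\gen{\f_2,\f_3}$, contrary to~\eqref{blocks}. This proves that $3\in N$.

It follows that $2\in N$, for otherwise Lemma~\ref{facts}(b) would give $\f_4\sim\f_5$.

Finally, suppose that $1\notin N$. By Lemma~\ref{facts}(b), $\f_1\sim\f_3\sim\f_4$ and $\lambda_{1,5}\neq 0$. By Lemma~\ref{facts}(a), $\psi_5\sim\f_3$ and $\f_2\in\gen{\f_4,\f_5}$. The relation $R(0,5)$ is
$$
\lambda_{0,5}\psi_5=\lambda_{1,5}\f_0+\lambda_{0,6}\f_5,
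$$
and it shows that $\f_0\in\gen{\f_4,\f_5}$. Thus $\f_0,\ldots,\f_3$ all lie in $\gen{\f_4,\f_5}$, again contrary to~\eqref{blocks}.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{key}$]
By Lemmas~\ref{facts}(a) and~\ref{123},
$$
\f_0\in\gen{\f_2,\f_3},\qquad \f_1\in\gen{\f_3,\f_4},\qquad \f_2\in\gen{\f_4,\f_5}.
$$
Hence
$$
\gen{\f_0,\f_1,\f_2,\f_3}=\gen{\f_1,\f_2,\f_3}\subseteq\gen{\f_2,\f_3,\f_4}\subseteq\gen{\f_3,\f_4,\f_5}.
$$
By~\eqref{blocks}, these are all the same $3$-dimensional space $S$. So $\f_i,\f_{i+1},\f_{i+2}$ is a basis of $S$ for $i=1,2,3$, and $\gen{\f_1,\f_3}=\gen{\f_3,\f_4}$.

By~\eqref{r1} and~\eqref{r2}, there are scalars $\mu$ and $\mu'$ such that
$$
\psi_3\sim\f_2,\quad \psi_4\sim\f_1+\mu\f_3,\quad \psi_5\sim\f_3,\quad
\psi_6\sim\f_2+\mu'\f_4,\quad \psi_7\sim\f_4.
$$
Therefore $\psi_j,\psi_{j+1},\psi_{j+2}$ is a basis of $S$ for $j=3,4,5$. For $j=4$ we use here that $\gen{\psi_4,\psi_5}=\gen{\f_3,\f_4}$.

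By (B), (C) and (D), we may now apply Corollary~\ref{dep} with $a=t+i$ and $b=2t+6-i$, for $i=1,2,3$. In each case $\f_i$ and $\psi_{6-i}$ are independent, and so $\alpha_{3t+6}\in\gen{\f_i,\psi_{6-i}}$. That is,
$$
\alpha_{3t+6}\in\gen{\f_1,\f_3}\cap\gen{\f_2,\f_1+\mu\f_3}\cap\gen{\f_3,\f_2}.
$$
The first and third spaces meet in $\gen{\f_3}$, and $\f_3$ does not lie in the second. Hence $\alpha_{3t+6}=0$, which is a contradiction.
\end{proof}

\section{The proofs of Theorems~\ref{class} and~\ref{main}}\label{count}

\begin{proof}[Proof of Theorem~$\ref{class}$]
Let $w$ be the number of wide degrees. The degree $1$ is wide, since $G$ is not cyclic. For $1\leq i\leq k$, let $t_i$ be the largest integer such that $\gamma_i(G'')\leq\gamma_{t_i}$. Then $t_1\geq 4$ and $t_k\leq c$. For $i<k$ we have $\gamma_{i+1}(G'')\leq[\gamma_{t_i},G'']$. Hence $t_{i+1}\geq t_i+4$, and if equality holds, then $t_i$ is active.

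Put $f=c-4k$. It follows that $f\geq 0$, that $4i\leq t_i\leq 4i+f$, and that $t_{i+1}>t_i+4$ for at most $f$ indices $i$. Moreover,
\begin{equation}\label{order}
\log_p|G|\geq c+w=4k+f+w.
\end{equation}

Let $M=\lfloor(4k-2f-7)/12\rfloor$. We claim that
\begin{equation}\label{M}
M\leq 2f+4w-2.
\end{equation}
As $w\geq 1$, we may assume that $M\geq 1$. Then $k\geq 5$ and $M+2\leq k$. For $1\leq i\leq M$ we have
$$
3t_i+7\leq 12M+3f+7\leq c.
$$
So when $t=t_i$, every degree mentioned in Proposition~\ref{key} is at most $c$, and is therefore either narrow or wide. Each of $t_1,\ldots,t_M$ violates one of (A)--(D). We count the violations, using the fact that the $t_i$ differ pairwise by at least $4$.

(A) This property holds for $t_i$ if $t_{i+1}=t_i+4$ and $t_{i+2}=t_{i+1}+4$. Hence it fails for at most $2f$ indices.

(B) A wide degree lies in $\{t_i+1,\ldots,t_i+8\}$ for at most two indices $i$, and the degree $1$ does so for none. Hence (B) fails for at most $2(w-1)$ indices.

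(C) If (C) fails for $t$, then there is a run $\{\sigma,\ldots,\sigma+l-1\}$ that meets $\{2t+3,\ldots,2t+10\}$, or whose shadow contains $2t+4$ or $2t+6$. In either case
$$
\sigma-10\leq 2t\leq\sigma+2l-5.
$$
This interval has length $2l+5<8l$, so it contains at most $l$ of the numbers $2t_i$. Summing over the runs, we find that (C) fails for at most $w$ indices.

(D) Similarly, if (D) fails for $t$, then $\sigma-7\leq 3t\leq\sigma+2l-7$ for some run $\{\sigma,\ldots,\sigma+l-1\}$. This interval contains at most $l$ of the numbers $3t_i$. Hence (D) fails for at most $w$ indices.

Adding these four estimates proves~\eqref{M}. Since $12M\geq 4k-2f-18$, we obtain
$$
4k+6\leq 26f+48w\leq 48(f+w).
$$
Thus $f+w>k/12$, and the theorem follows from~\eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
If $d=1$, then $|G|\geq p^3$ and the result holds. If $d\geq 2$, then
$$
1\neq\der Gd=\der{(G'')}{d-2}\leq\gamma_{2^{d-2}}(G'').
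$$
So $G''$ has class at least $2^{d-2}$, and Theorem~\ref{class} gives
$$
\log_p|G|>\frac{49}{12}\cdot 2^{d-2}=\frac{49}{48}\cdot 2^d.\qedhere
$$
\end{proof}

\section{The proof of Theorem~\ref{two}}\label{last}

It is well known that passing from $X$ to $X\wr C_2$ increases the derived length of a non-trivial soluble group by one; see for instance~\cite{glasby}. We iterate this construction, starting from a group chosen so that the centres of the base factors can be identified at the end.

For a finite group $X$, put $X_0=X$ and $X_{n+1}=X_n\wr C_2$. The group $X_n$ has a normal subgroup $B_n=X^{2^n}$ of index $2^{2^n-1}$, whose direct factors it permutes.

\begin{lemma}\label{wreath}
The subgroup $\der{X_n}{n}$ lies in $B_n$ and projects onto each of its $2^n$ direct factors.
\end{lemma}
\begin{proof}
The subgroup $X_{n+1}'$ lies in $X_n\times X_n$ and contains $(y^{-1},y)$ for every $y\in X_n$. So it projects onto both factors. Hence $\der{X_{n+1}}{n+1}$ lies in $\der{X_n}{n}\times\der{X_n}{n}$ and projects onto both factors. The lemma follows by induction.
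\end{proof}

\begin{proof}[Proof of Theorem~$\ref{two}$]
Let $E$ be the central product of four dihedral groups of order $8$, with centre $\gen z$. It has order $2^9$ and is generated by involutions $x_i$, for $i\in\Z/8\Z$, where $[x_i,x_j]=z$ if $i-j=4$ and $[x_i,x_j]=1$ otherwise. The dihedral group $D$ of order $16$ acts on $E$ through the permutations $i\mapsto\pm i+j$ of the indices. Put $X=E\rtimes D$, a group of order $2^{13}$ in which $z$ is central. We claim that
\begin{equation}\label{seed}
z\in[X'',X,X''].
\end{equation}

Let $\rho\in D$ be the rotation $i\mapsto i+1$. Then $V=E/\gen z$ is the regular $\F_2\gen\rho$-module, so $V_i=V(\rho-1)^i$ has dimension $8-i$. The image of $X'\cap E$ in $V$ contains $V_1$. Since $\rho^2\in X'$, the image of $X''\cap E$ contains $V_1(\rho^2-1)=V_3$. Hence the image of $[X'',X]\cap E$ contains $V_4$. The commutator form on $V$ is non-degenerate, and $\dim V_3+\dim V_4=9>\dim V$. So $V_3$ and $V_4$ are not orthogonal, and~\eqref{seed} follows.

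Let $n=d-3$ and $W=X_n$, and identify $X$ with the first direct factor of $B_n$. By Lemma~\ref{wreath}, $\der W{n+2}$ is a normal subgroup of $W$ that lies in $B_n$ and has first projection $X''$. It therefore contains $[\der W{n+2},X]=[X'',X]$. Consequently
$$
\der W{n+3}\geq[X'',X,\der W{n+2}]=[X'',X,X''],
$$
and so $z\in\der Wd$ by~\eqref{seed}.

Let $Z$ be the set of elements of $\gen z^{2^n}\leq B_n$ that have an even number of non-trivial coordinates. This is a normal subgroup of $W$ of order $2^{2^n-1}$, and it does not contain the element $z$ of the first factor. Hence $G=W/Z$ satisfies $\der Gd\neq 1$, and
$$
\log_2|G|=13\cdot 2^n+(2^n-1)-(2^n-1)=13\cdot 2^{d-3}.\qedhere
$$
\end{proof}

The same lemma shows that the restriction to odd primes in Theorem~\ref{class} is needed.

\begin{example}\label{ex}
Let $k\geq 2$, let $X$ be the dihedral group of order $2^{k+1}$, and put $G=X_2$. The group $X$ has class $k$, so by Lemma~\ref{wreath} the subgroup $G''$ has class $k$ as well. On the other hand, $\log_2|G|=4k+7$, which is less than $49k/12$ for large $k$.
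\end{example}

\begin{thebibliography}{99}

\bibitem{black} N.~Blackburn, On a special class of $p$-groups, {\em Acta Math.} {\bf 100} (1958), 45--92.

\bibitem{bokut} L.~A.~Bokut, On nilpotent Lie algebras, {\em Algebra i Logika} {\bf 10} (1971).

\bibitem{burde} D.~Burde, Derived length and nildecomposable Lie algebras, arXiv:1212.3113.

\bibitem{burn} W.~Burnside, On some properties of groups whose orders are powers of primes, {\em Proc. London Math. Soc.} (2) {\bf 11} (1913), 225--245.

\bibitem{cmn} A.~Caranti, S.~Mattarei and M.~F.~Newman, Graded Lie algebras of maximal class, {\em Trans. Amer. Math. Soc.} {\bf 349} (1997), 4021--4051.

\bibitem{er} S.~Evans-Riley, {\em On the derived length of finite, graded Lie rings with prime-power order, and groups with prime-power order}, PhD thesis, University of Sydney, 2000.

\bibitem{ens} S.~Evans-Riley, M.~F.~Newman and C.~Schneider, On the soluble length of groups with prime-power order, {\em Bull. Austral. Math. Soc.} {\bf 59} (1999), 343--346.

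\bibitem{glasby} S.~P.~Glasby, Solvable groups with a given solvable length, and minimal composition length, arXiv:math/0309313.

\bibitem{hall} P.~Hall, A contribution to the theory of groups of prime-power order, {\em Proc. London Math. Soc.} (2) {\bf 36} (1934), 29--95.

\bibitem{lgm} C.~R.~Leedham-Green and S.~McKay, {\em The structure of groups of prime power order}, Oxford University Press, 2002.

\bibitem{mann} A.~Mann, The derived length of $p$-groups, {\em J. Algebra} {\bf 224} (2000), 263--267.

\bibitem{sch} C.~Schneider, The derived series of a finite $p$-group, arXiv:math/0510220.

\end{thebibliography}

\end{document}
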